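# Determinization of Boundedly-Ambiguous Counter Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A counter net, or labelled vector addition system with states (VASS), is a finite automaton whose edges update nonnegative counters. Whether such a net has a deterministic equivalent is undecidable, already for one counter.

We prove that this question is decidable for boundedly-ambiguous nets with any number of counters, and that an equivalent deterministic net can be computed when one exists. To our knowledge this was unknown even for unambiguous nets, for which we also prove Ackermann-hardness. Bounded ambiguity cannot be weakened to linear ambiguity.

## 1 Introduction

The edges of a counter net read letters and add integer vectors to a tuple of counters. The counters start at zero and must stay nonnegative, and there are no zero tests. A word is accepted if some run on it ends in a final state. The resulting languages are the coverability languages of Petri nets without silent transitions. Nets with a single counter are called one-counter nets (OCNs).

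Nondeterminism is costly in this model. Language equivalence is undecidable for OCNs [9], but decidable for deterministic nets of every dimension (see [5]). Almagor and Yeshurun [2] asked when the nondeterminism of an OCN can be removed. They showed that this is undecidable, and obtained positive results only over a one-letter alphabet. Czerwiński and Orlikowski [7] showed that undecidability persists when the deterministic net may use any number of counters.

#### Net Determinization

We call a language *deterministic* if some deterministic net, with any number of counters, accepts it. Deciding this property is the problem `0-Det` of [2] with the restriction to one counter lifted on both sides.

We study it for *boundedly-ambiguous* nets, those in which the number of accepting runs per word is bounded. This class contains the unambiguous nets and the finite unions of deterministic nets. Such a net may fail to be determinizable for three reasons:

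- A run may need a guess about the future to know what to count.
- Different runs may impose alternative constraints, whereas the counters of a deterministic net impose their constraints jointly.
- A run may die at a moment that no finite control can recognize, while other runs continue.

None of these always prevents determinization. A deterministic net can use linear combinations of the original counters and freeze them at suitable moments, and no bound on its states or counters is apparent.

#### Paper Organization and Contribution

Our main result is the following.

> **Main Theorem.** It is decidable whether the language of a given boundedly-ambiguous net is deterministic. If it is, an equivalent deterministic net can be computed.

In Section 3 we show that every non-deterministic net language has an infinite *witness*: two sequences of words that behave differently, but that neither finite control nor legitimate counters can separate. Section 4 proves Ackermann-hardness for unambiguous nets and observes that linear ambiguity already gives undecidability. Section 5 proves the Main Theorem. Its central step turns a witness into a finite, checkable *certificate* that refutes all deterministic nets at once. Section 6 lists what remains open.

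#### Related Work

Unambiguous nets were studied in [4]. For boundedly-ambiguous nets, Czerwiński and Hofman [5] proved that inclusion is decidable, and Czerwiński and Orlikowski [7] proved that regularity is decidable. The latter is the closest earlier result, as it treats deterministic targets with no counters. For tropical weighted automata, determinization was solved for finite ambiguity in [12], and recently in general (see [1]). Those results concern the total weight of a run, while a net constrains several counters at every prefix.

We borrow several ideas. Chains of strongly connected graphs with up- and down-pumping cycles come from the reachability algorithms of Kosaraju [13] and Lambert [14]. Keskin and Meyer [11] use one such chain for two families of runs that a finite automaton cannot distinguish. Building counters from functions that are nonnegative on a language is the principle of Petri net synthesis [3]. We also use the weighted subset construction [16] and a normal form in the spirit of [5]. The new ingredients are the witnesses, the grouping of a chain into segments, and the cone of weights that captures the counters of an unknown deterministic net.

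## 2 Preliminaries

**Nets.** A *graph* is a finite directed multigraph in which each edge has a letter from $\Sigma$ and an *effect* in $\mathbb Z^X$, where $X$ is a finite set of counters. We write $\|G\|$ for the largest absolute entry of an effect in $G$. Products of graphs synchronize on letters and keep their counters disjoint.

A path has a *label* and an effect $\mathrm{eff}$. It is *nonnegative on $c$ from $a$* if the counter $c$, started at $a\in\mathbb Z\cup\{\infty\}$, is nonnegative at all positions, including the first. We extend this to sets of counters. The default starting value is $0$. The *variation* of $c$ on a path is its maximum minus its minimum. A counter is *rigid* in a graph if every cycle has effect $0$ on it.

A *net* is a graph with an initial state and a set of final states. A *run* is a nonnegative path from the initial state. A path from the initial state is *accepting* if it ends in a final state. The language of the net consists of the labels of accepting runs. Nonzero initial values can be added to the first edge, so we do not consider them separately. A net

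- is *deterministic* if each state has at most one outgoing edge per letter;
- is *$k$-ambiguous* if each word has at most $k$ accepting runs, and *unambiguous* if this holds for $k=1$;
- has *unambiguous control* if each word has at most one accepting path.

We use the following known results.

- **(F1)** Coverability is decidable [10]. Reachability between two configurations with zero counters is Ackermann-hard [6, 15].
- **(F2)** $k$-ambiguity is decidable, and so is language equivalence of boundedly-ambiguous nets [5].
- **(F3)** For nets with silent edges that accept in a final state with zero counters, the downward closure of the language is computable [8]. In particular, finiteness of the language is decidable.

**Pumping.** We need the Karp–Miller construction [10] in the following form.

**Lemma 1.** *Given a graph $G$, a state $p$ and $a\in\mathbb N^X$, one can compute a deterministic finite automaton $\mathcal K$ that reads paths of $G$ from $p$. Its nodes are marked by a state and a vector in $(\mathbb N\cup\{\infty\})^X$, and the following hold.*

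1. *Finite entries are the true counter values from $a$, and infinite entries stay infinite. $\mathcal K$ fails to read an edge exactly when a finite entry would become negative.*
2. *Suppose $\mathcal K$ reads $\pi$, and let $N\ge1$. There are paths $\pi[s]$, for $s\ge1$, obtained by inserting powers of cycles $\alpha_1^{st_1},\dots,\alpha_r^{st_r}$ at fixed positions. The $t_i$ are multiples of $N$, and $\sum_i t_i|\alpha_i|$ is bounded in terms of $\mathcal K$ and $N$.*
3. *A counter that is nonnegative on $\pi$ is nonnegative on every $\pi[s]$, and all counters are nonnegative on $\pi[s]$ for large $s$. Compared with $\pi$, the final value of a counter is unchanged if its entry is finite, and is higher by at least $s$ otherwise.*

*Proof.* Take the Karp–Miller tree, and merge each leaf that repeats the mark of an ancestor with that ancestor. New entries $\infty$ appear at most $|X|$ times along $\pi$. Each time, there is a cycle $\alpha_i$ that is nonnegative from the current vector, increases the new infinite entries, and preserves the remaining finite ones. Choose $t_1\gg\dots\gg t_r$, so that the gain from each cycle exceeds all losses during later ones. ∎

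**Corollary 2.** *Let $G$ be strongly connected, $p$ a state, and $I$ a set of counters with starting values in $\mathbb N$. Suppose that for every $B$, some path from $p$ makes each counter of $I$ exceed $B$ before it ever becomes negative. Then some cycle at $p$ visits all states, is nonnegative on $I$, and increases every counter of $I$.*

*Proof.* Apply Lemma 1 to the counters in $I$, and let $B$ be the largest finite entry in $\mathcal K$. Then $\mathcal K$ reads the given path and ends with all entries infinite. Pump, and return to $p$ through all states. ∎

**Circulations.** We identify a path with its vector of edge multiplicities when convenient. A *circulation* is a rational vector on the edges that is balanced at every state. A *flow* from $p$ to $p'$ is the sum of a path from $p$ to $p'$ and an integer circulation. A vector is *positive* if all its entries are. In a strongly connected graph, Euler's theorem realizes every positive flow as a path, and every positive integer circulation as a cycle at any chosen state.

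**Alike sequences.** Two sequences of words $(x_n)$ and $(x'_n)$ are *alike* if for every regular language $R$ we have $x_n\in R\iff x'_n\in R$ for all large $n$.

**Lemma 3.** *Let $(x_n)$ and $(x'_n)$ be alike, let $\varphi:\Gamma^*\to\Sigma^*$ be a morphism, and let $\varphi(\pi_n)=x_n$. Then there is a sequence $(\pi'_n)$, alike to $(\pi_n)$, with $\varphi(\pi'_n)=x'_n$ for all large $n$.*

*Proof.* Enumerate the regular languages over $\Gamma$, and partition $\Gamma^*$ by membership in the first $l$ of them. The images of the classes under $\varphi$ are finitely many regular languages. Hence, for all $n$ beyond some $n_l$, the word $x'_n$ has a preimage in the class of $\pi_n$. Choose $\pi'_n$ using the largest $l\le n$ with $n\geq n_l$. ∎

## 3 Net Determinization

We begin with an example of the third obstacle from the introduction. The *height* of a word over $\{\mathtt a,\mathtt b\}$ is its number of $\mathtt a$'s minus its number of $\mathtt b$'s. With $v$ ranging over $\{\mathtt a,\mathtt b\}^*$, let

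$$M=\{v\mathtt c:\text{all prefixes of $v$ have height}\ge0\}\ \cup\ \{v\mathtt d:\text{all prefixes of $v$ have height}\ge-1\}.$$

An unambiguous OCN accepts $M$ by guessing the last letter.

From now on, when we consider a hypothetical deterministic net $\mathcal D$, we complete it with a rejecting sink. An *exponent* of $\mathcal D$ is a number $N\ge1$ such that $u^N$ and $u^{2N}$ act identically on its states for every word $u$.

**Lemma 4.** *The language $M$ is not deterministic.*

*Proof.* Suppose $\mathcal D$ accepts $M$ and has exponent $N$. Put $e=(\mathtt b^N\mathtt a^N)^N$. Both $\mathtt a^N$ and $\mathtt b^Ne$ label cycles at the state reached by $\mathtt a^{2N-1}e$. Therefore

$$v=\mathtt a^{2N-1}e\,(\mathtt b^Ne)\,\mathtt a^N\qquad\text{and}\qquad v'=\mathtt a^{2N-1}e\,\mathtt a^N(\mathtt b^Ne)$$

lead to the same state and counter values. The least height is $-1$ on $v$ and $0$ on $v'$. Since $v\mathtt d\in M$, the path of $\mathcal D$ on $v$ is a run. Since $v'\mathtt c\in M$, the net also accepts $v\mathtt c\notin M$, a contradiction. ∎

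We now describe a general obstruction. For a language $L$, let $P$ be the set of prefixes of its words. A *monitor* is a function $\Sigma^*\to\mathbb Z$ that is bounded below on $P$ and is computed by summing the integer weights of a complete deterministic finite automaton.

A *witness* for $L$ consists of a word $z$ and alike sequences $(x_n),(x'_n)$ such that:

- $x_n\in P$, $\ x_nz\notin L$ and $x'_nz\in L$ for all $n$;
- either $z=\varepsilon$, or every monitor bounded on a subsequence of $(x_n)$ is bounded on the corresponding subsequence of $(x'_n)$.

Subsequences of witnesses are witnesses.

**Lemma 5.** *If the language $L$ of a net is not deterministic, then it has a witness.*

*Proof.* We have $L\ne\emptyset$. Enumerate the regular languages as $R_1,R_2,\dots$. Enumerate the monitors as $g_1,g_2,\dots$, adding a constant to each to make it nonnegative on $P$.

Fix $n$. Let $s(x)$ record the states reached on $x$ by automata for $R_1,\dots,R_n$ and $g_1,\dots,g_n$, together with the residues $r_l(x)=g_l(x)\bmod(n+1)$ for $l\le n$. For $x\in P$, put $I(x)=\{l\le n:g_l(x)=r_l(x)\}$. Write $x\preceq_nx'$ if $s(x)=s(x')$ and $I(x)\subseteq I(x')$. In that case $g_l(x)\le n$ implies $g_l(x')=g_l(x)$, for all $l\le n$.

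Suppose first that for every $n$ there are $x_n\preceq_nx'_n$ in $P$ and a letter $a_n$ with $x_na_n\notin P$ and $x'_na_n\in P$. By Dickson's lemma, there are finitely many minimal configurations from which the net can accept. So a finite set of words suffices to complete all words of $P$ to words of $L$. On a subsequence, one word $z$ beginning with $a_n$ thus satisfies $x'_nz\in L$, and we have a witness.

Otherwise, fix an $n$ with no such triple. Call $(s,a,I)$ *forbidden* if some $x\in P$ has $s(x)=s$, $I(x)=I$ and $xa\notin P$. For $x\in P$, we then have $xa\in P$ exactly when no forbidden $(s(x),a,I)$ satisfies $I\subseteq I(x)$.

Build a deterministic net with a counter for each $I\subseteq\{1,\dots,n\}$. After reading $xa$, this counter holds

$$\sum_{l\in I}\bigl(g_l(x)-r_l(x)\bigr),\quad\text{decreased by $1$ if }(s(x),a,I)\text{ is forbidden}.$$

A control state that remembers $s(x)$ and $a$ can perform the updates. For $x\in P$ the sum is nonnegative, and it vanishes exactly when $I\subseteq I(x)$. With all states final, the net therefore accepts $P$.

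Since $L$ is not deterministic, it is not of the form $P\cap R$ with $R$ regular. So for every $m$, some $x_m\in P\setminus L$ and $x'_m\in L$ agree on $R_1,\dots,R_m$. This gives a witness with $z=\varepsilon$. ∎

## 4 Lower Bounds for Determinization

### 4.1 Undecidability for Linear Ambiguity

The following is an observation about the reduction of [2].

**Theorem 6.** *It is undecidable whether the language of an OCN is deterministic, even if each word $w$ has $O(|w|)$ accepting runs.*

*Proof.* In [2, Section 4.1], a lossy counter machine is turned into an OCN that accepts the words which are not reversed encodings of its runs. The language is regular if the reachability set of the machine is finite, and otherwise no deterministic OCN accepts it. Finiteness of that set is undecidable.

Ill-formed words can be handled by a deterministic finite automaton. Every other accepting run is determined by one position and a bounded amount of further information, so the ambiguity is linear. Moreover, every word is a prefix of an accepted word. Hence the counters of an equivalent deterministic net would never block, and the language is deterministic exactly when it is regular. ∎

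### 4.2 A Lower Bound for Unambiguous Nets

**Theorem 7.** *Deciding whether the language of an unambiguous net is deterministic is Ackermann-hard.*

*Proof.* We reduce from reachability of $(q_f,0)$ from $(q_0,0)$ in a VASS $V$. Our net reads the edges of $V$ as letters and simulates $V$. As in [5], it keeps the sum of the counters in an extra counter $s$.

In $q_f$ it may read $\#$, set a new counter $y$ to $1$, and guess one of two branches. In both branches, $\mathtt a$ increments $y$ and $\mathtt b$ decrements it. The first branch applies the same updates to $s$ and ends by reading $\mathtt c$. The second leaves $s$ unchanged and ends by reading $\mathtt d$. This net is unambiguous.

If $(q_f,0)$ is unreachable, then $s\ge y$ throughout the first branch. The updates to $s$ can then be dropped and the branches merged, giving a deterministic net. If a path $\pi$ reaches $(q_f,0)$, then the left quotient of the language by $\pi\#$ is $M$. Deterministic languages are closed under left quotients by words, so Lemma 4 shows that the language is not deterministic. ∎

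## 5 Bounded Ambiguity

A *system* $\mathcal S$ is a net with unambiguous control whose counters are partitioned into *threads* $X_1,\dots,X_k$. It accepts a word if the accepting path of that word is nonnegative on at least one thread. Its language $L$ is thus accepted by a $k$-ambiguous net.

We assume that every state lies on an accepting path. Consequently, a path is determined by its label and its endpoints. As before, $P$ is the set of prefixes of words in $L$.

A system is *tame* if one of the following holds:

- **(T1)** Each state has at most one outgoing edge per letter.
- **(T2)** There is one thread, and for some $C$, every path from the initial state with label in $P$ keeps all counters at least $-C$.

Most of this section proves the following characterization. Section 5.4 reduces the general problem to it.

**Theorem 8.** *For a tame system with language $L$, the following are equivalent.*

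1. *$L$ is not deterministic.*
2. *$L$ has a witness.*
3. *The system has a certificate.*

Lemma 5 gives $1\Rightarrow2$. We define certificates next, and then prove $2\Rightarrow3$ and $3\Rightarrow1$.

### 5.1 Certificates

We work in $\mathcal S\times\mathcal S$, which has *left* and *right* copies of all counters and threads. The left copy determines whether a word can be followed by $z$. The right copy shows that the word belongs to $P$.

**Chains.** A *chain* is a graph made of strongly connected *blocks* $G_1,\dots,G_m$. Block $G_j$ has an entry $p_j$ and an exit $p'_j$, and a single edge, called a *bridge*, leads from $p'_j$ to $p_{j+1}$. The chain comes with a graph morphism to $\mathcal S\times\mathcal S$ that preserves letters and effects and sends $p_1$ to the initial state.

The blocks are grouped into intervals called *segments*. The first block of a segment is its *host*. Each segment, including its inner bridges, has a letter-preserving graph morphism $\eta$ into its host, which is the identity on the host. Intuitively, the host can imitate the whole segment, so a finite control need not notice the inner bridges.

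A *prefix* is a path of the chain from $p_1$. It is *complete* if it ends at $p'_m$. It is *greedy* if, whenever it takes a bridge out of a segment, the word read in that segment followed by the letter of the bridge labels no path of the host from its entry. Greedy prefixes form a regular, prefix-closed set.

A circulation of the chain consists of a circulation on each block. A flow of the chain is a flow from $p_1$ to $p'_m$. The $2m$ entries and exits are the *boundaries*. For a flow or circulation $v$ and a boundary $b$, let $v[b]$ be the effect of the part of $v$ that precedes $b$.

**Safety.** Fix a flow $f$. For each block, fix a cycle $\mathsf{up}_j$ at $p_j$ and a cycle $\mathsf{dn}_j$ at $p'_j$, each visiting all states of $G_j$.

We say that $\mathsf{up}_j$ *protects* a counter $c$ if it is nonnegative on $c$ from $f[p_j](c)$ and, unless $c$ is rigid in $G_j$, increases $c$. We say that $\mathsf{dn}_j$ protects $c$ if the same holds when it is read backwards, with negated effects, from $f[p'_j](c)$.

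Let $s$ be an integer circulation and $Y$ a set of counters. The pair $(s,Y)$ is *safe up to $j$* if for every $l\le j$ and $c\in Y$:

- $s-\mathsf{up}_l-\mathsf{dn}_l$ is positive on $G_l$;
- either $s[p_l](c)>|\mathrm{eff}(\mathsf{up}_l)(c)|$, or $s[p_l](c)=0$ and $\mathsf{up}_l$ protects $c$;
- either $s[p'_l](c)>|\mathrm{eff}(\mathsf{dn}_l)(c)|$, or $s[p'_l](c)=0$ and $\mathsf{dn}_l$ protects $c$.

It is *safe* if it is safe up to $m$. We write $\mathrm{val}_s(b)=\lim_{K\to\infty}(f+Ks)[b]$, whose entries may be infinite.

**The cone of weights.** Let $J$ be the set of pairs $(i,j)$ such that some prefix ending in $G_j$ has a left projection that extends to an accepting path nonnegative on $X_i$.

Given a circulation $h$, let $\Lambda$ be the set of rational weightings $\omega$ of the block edges that satisfy the following conditions. Bridges have weight $0$.

- **(Λ1)** $\omega(v)=0$ for every circulation $v$ such that $v[b](c)=0$ whenever $h[b](c)=0$.
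- **(Λ2)** In each host, the weights of two paths from the entry with equal labels differ by a bounded amount. Also, $\omega(\alpha)=\omega(\eta(\alpha))$ for every cycle $\alpha$ of the chain.
- **(Λ3)** For $(i,j)\in J$, we have $\omega(v)\ge0$ for every nonnegative circulation $v$ supported on $G_1,\dots,G_j$ such that $v[b](c)\ge0$ for all boundaries $b$ and all left counters $c\in X_i$.

The set $J$ is computable by (F1). The first part of (Λ2) says that both components have equal weight on every simple cycle of $G\times G$ reachable from the pair of entries, where $G$ is the host. So $\Lambda$ is a computable rational polyhedral cone.

**Definition.** A *certificate* consists of:

- a chain, a flow $f$, and cycles $\mathsf{up}_j,\mathsf{dn}_j$ as above;
- integer circulations $h,h'$, a right thread $Y$ and a left thread $Y'$;
- paths $\zeta$ and $\bar\zeta$ of $\mathcal S$ to final states, starting from the left and right components of $p'_m$ respectively.

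With $z$ denoting the label of $\zeta$, it must satisfy the following conditions.

- **(C1)** $(h,Y)$ is safe, and $\bar\zeta$ is nonnegative on $Y$ from $\mathrm{val}_h(p'_m)$.
- **(C2)** $(h',Y')$ is safe, and $\zeta$ is nonnegative on $Y'$ from $\mathrm{val}_{h'}(p'_m)$.
- **(C3)** Every left thread has a counter $c$ such that $\mathrm{val}_h(b)(c)<0$ for some $b$, or $\zeta$ is not nonnegative on $c$ from $\mathrm{val}_h(p'_m)(c)$.
- **(C4)** If a left counter $c$ is rigid in $G_1,\dots,G_{j-1}$ and $f[b](c)\ge0$ at all boundaries up to and including $p_j$, then $\mathsf{up}_j$ protects $c$.
- **(C5)** Either $z=\varepsilon$, or $\omega(h')=0$ for all $\omega\in\Lambda$.

All these conditions are decidable. Informally, the flows $f+Kh$ describe words of $P$ that cannot be followed by $z$, and the flows $f+Kh'$ describe words that can. Any deterministic counter responsible for the difference will yield an element of $\Lambda$, and (C5) says that no such element detects it.

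### 5.2 From Witnesses to Certificates

We first decompose a sequence of paths.

**Lemma 9.** *Let $(\pi_n)$ be paths of $\mathcal S\times\mathcal S$ from the initial state. After passing to a subsequence, they are the images of complete greedy prefixes of one chain, again denoted $\pi_n$, such that:*

- *(a) in each block, the multiplicity of every edge and the variation of every non-rigid counter tend to infinity;*
- *(b) if a counter becomes negative on $\pi_n$, it first does so on a bridge.*

*Proof.* We pass to subsequences freely, so that choices from finite sets are constant, and natural-number quantities are constant or tend to infinity.

**Saturating pieces.** A *piece* is a strongly connected graph with a sequence of paths in it, all with the same endpoints. It is *saturated* if it satisfies (a). Its *size* is the pair (number of non-rigid counters, number of edges), ordered lexicographically. Any sequence of paths in a graph splits into pieces, by cutting at the edges where the strongly connected component changes.

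An unsaturated piece splits into smaller pieces, as follows.

- If some edge has constant multiplicity, cut at its occurrences, delete it, and split into components.
- If a non-rigid counter has bounded variation, record its value relative to the start of the piece in the state, and split into components. This counter becomes rigid.

In both cases rigid counters stay rigid. By well-foundedness, every sequence of paths splits into finitely many saturated pieces.

**Forming segments.** Cut $\pi_n$ at the first edge on which each counter becomes negative, and split the rest into pieces. We process this list from left to right.

In every graph on the list, a path is determined by its label and endpoints, since both operations above preserve this property. A *rival* of a path in a piece is any path of the piece's graph with the same starting state and label. The number of rivals is therefore bounded, and we take it to be constant. The *rank* of a piece is its size followed by its number of rivals, ordered lexicographically.

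Let $(G,(\rho_n))$ be the first piece. If it is unsaturated, replace it by smaller pieces. Otherwise, let $\sigma_n$ be a longest path of $G$ that starts where $\rho_n$ does and reads a prefix of the unprocessed label of $\pi_n$. Then $|\sigma_n|\ge|\rho_n|$. Let $\rho_n^\circ$ be the longest common prefix of $\sigma_n$ and $\rho_n$. There are two cases.

*Case 1: $(G,(\rho^\circ_n))$ is unsaturated.* We may then write $\rho_n=\rho^\circ_n\,e\,\rho'_n$ for an edge $e$. Cut at $e$, and split $\rho^\circ_n$ into smaller pieces. Prepending $\rho^\circ_ne$ injects the rivals of $\rho'_n$ into those of $\rho_n$. The injection misses the prefix of $\sigma_n$ of length $|\rho_n|$. So all new pieces have lower rank.

*Case 2: $(G,(\rho^\circ_n))$ is saturated.* Output a segment that covers the next $|\sigma_n|$ edges of $\pi_n$. Its host is $G$, traversed by $\rho^\circ_n$.

Pair the remaining edges of this segment with the remaining edges of $\sigma_n$. This gives paths in the product of $\mathcal S\times\mathcal S$ with $G$, where the $G$-component carries no counters. Cut these paths at their first edge and at the edges required by (b), and split them into saturated pieces. These pieces are the other blocks of the segment, and $\eta$ is the projection to $G$.

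If $\pi_n$ continues, its next edge is the bridge to the next segment. The greediness condition holds there by maximality of $\sigma_n$. The first piece has now left the list, and every remaining piece is unchanged or replaced by a suffix, which has no more rivals.

Each step decreases the multiset of ranks on the list, so the process terminates. ∎

**Lemma 10.** *If the language of a tame system has a witness, then the system has a certificate.*

*Proof.* Let $z,(x_n),(x'_n)$ be a witness.

**Two paths in one chain.** On a subsequence, the accepting paths of $x'_nz$ read $z$ along a fixed path $\zeta$ from a state $q$, and are nonnegative on a fixed thread. Let $Y'$ be the left copy of that thread. By alikeness, $x_n$ also labels a path from the initial state to $q$.

Since $x_n\in P$, it further labels a prefix of an accepting path that is nonnegative on some thread. We take this thread to be fixed, and call its right copy $Y$. Pair the two paths on $x_n$ as the left and right components of $\pi_n$, and apply Lemma 9.

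Lemma 3 gives words $\pi'_n$ over the edges of the chain that are alike to $\pi_n$ and have labels $x'_n$. For large $n$ they are complete greedy prefixes. They also satisfy (a), because any fixed bound on a multiplicity or variation is a regular condition. By unambiguity, the left projection of $\pi'_n$ followed by $\zeta$ is the accepting path of $x'_nz$. So $\pi'_n$ is nonnegative on $Y'$.

Pass to a subsequence on which each value $\pi_n[b](c)$ and $\pi'_n[b](c)$ is constant or strictly monotone. We will take

$$h=\pi_n-\pi_1,\qquad h'=\pi'_n-\pi'_1$$

for a large $n$. Thus $h[b](c)=0$ exactly when $\pi_n[b](c)$ is constant. This already determines $\Lambda$.

**Every weight gives a monitor.** Let $\omega\in\Lambda$ be integer-valued. Two greedy prefixes with the same label change segments at the same positions. Indeed, a segment is left exactly when the word read in it stops being readable in its host.

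Within a segment, (Λ2) shows that the weight of a path is within a constant of the weight of its image under $\eta$. It also shows that images with equal labels have weights within a constant of each other. Hence greedy prefixes with equal labels have boundedly different weights.

Let $g(x)$ be the least weight of a greedy prefix with label $x$. If there is none, let $g$ keep its value on the longest prefix of $x$ for which there is one. Take a finite automaton for the greedy prefixes, and record for each reachable state its least weight minus the overall least weight. These differences are bounded, so this subset construction gives a finite deterministic weighted automaton for $g$.

We show that $g$ is bounded below on $P$. Let $\rho$ be a prefix with label in $P$ that ends in $G_j$. There is an $i$ with $(i,j)\in J$ such that the left thread $X_i$ stays at least $-C$ on $\rho$, for a constant $C$:

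- Under (T1), the left projection of $\rho$ extends to an accepting path nonnegative on some thread.
- Under (T2), the bound is given, and $(1,j)\in J$ because of $\pi'_n$ and $\zeta$.

Removing a simple path from each block, together with the bridges, leaves from $\rho$ a nonnegative circulation $v$. Its values $v[b](c)$, for $c\in X_i$, are bounded below independently of $\rho$. By (Λ3) and Farkas' lemma, on circulations of $G_1,\dots,G_j$ the form $\omega$ is a nonnegative combination of edge multiplicities and these boundary values. So $\omega(\rho)$ is bounded below, and $g$ is a monitor.

By (Λ1), $\omega(\pi_n)$ is constant, so $g(x_n)$ is bounded. If $z\neq\varepsilon$, the witness condition bounds $g(x'_n)$, and hence $\omega(\pi'_n)$. Pass to a subsequence on which $\omega(\pi'_n)$ is constant for each of finitely many integer generators of $\Lambda$. This ensures (C5).

**A common flow.** Let $Z$ be the group of integer circulations. Let $W$ be the subgroup of those $v$ with $v[b](c)=0$ whenever $\pi_n[b](c)$ is constant. Define $W'$ in the same way from $\pi'_n$.

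For every $r\ge1$, alikeness gives $\pi'_n-\pi_n\in rZ$ for large $n$. Therefore

$$\pi'_1-\pi_1=(\pi'_1-\pi'_n)+(\pi'_n-\pi_n)+(\pi_n-\pi_1)\in W'+rZ+W.$$

In the finitely generated abelian group $Z/(W+W')$, only $0$ is divisible by every $r$. So $\pi'_1-\pi_1\in W+W'$, and there is a flow

$$f\in(\pi_1+W)\cap(\pi'_1+W').$$

For this $f$, we have $\mathrm{val}_h(b)=\lim\pi_n[b]$ and $\mathrm{val}_{h'}(b)=\lim\pi'_n[b]$.

**The pumping cycles.** The cycle $\mathsf{up}_j$ must protect three kinds of counters:

- those $c\in Y$ with $\pi_n[p_j](c)$ constant;
- those $c\in Y'$ with $\pi'_n[p_j](c)$ constant;
- those specified in (C4).

Each such $c$ is nonnegative from $f[p_j](c)$ on the part of $\pi_n$ or of $\pi'_n$ in $G_j$. This is clear for the first two kinds. For the third, rigidity gives $\pi_n[b](c)=f[b](c)\ge0$ up to $p_j$, so by (b) the counter is nonnegative on $\pi_n$ until the exit of $G_j$.

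If $c$ is rigid in $G_j$, then every path of $G_j$ from $p_j$ is nonnegative on it, because the path just mentioned visits all states.

If $c$ is not rigid, then by (a), for every $B$ and all large $n$, it exceeds $B$ on that path without having become negative. This is a regular property, so it holds on the part of $\pi_n$ in $G_j$ for all these counters simultaneously. Corollary 2 provides $\mathsf{up}_j$.

The same argument in the reversed graph provides $\mathsf{dn}_j$, protecting the counters of $Y$ and $Y'$ whose respective exit values are constant.

**The remaining conditions.** All edge multiplicities tend to infinity. So do all nonconstant boundary values of $Y$ on $\pi_n$ and of $Y'$ on $\pi'_n$. Hence $(h,Y)$ and $(h',Y')$ are safe for large $n$.

Let $\bar\zeta$ complete the right projection of $\pi_1$ to an accepting path nonnegative on $Y$. Since the relevant boundary values are nondecreasing in $n$, conditions (C1) and (C2) follow.

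Finally, $x_nz\notin L$, so each left thread becomes negative on $\pi_n$ followed by $\zeta$. If this happens on $\pi_n$, then (b) gives a bounded negative value at a boundary. Otherwise it happens on $\zeta$, starting from a bounded value at $p'_m$. Bounded boundary values are constant, which gives (C3). ∎

### 5.3 From Certificates to Non-Determinizability

**Lemma 11.** *If a system has a certificate, then its language $L$ is not deterministic.*

*Proof.* Suppose that a deterministic net $\mathcal D$ with exponent $N$ accepts $L$. Its counters are nonnegative on every word of $P$.

**Lifting circulations.** Let $B$ be a bottom strongly connected component of $\mathcal D\times G_j$. Every path of $G_j$ lifts to $B$ from every state above its starting state. Fix a positive integer circulation $\theta$ of $B$. Its projection $\bar\theta$ to $G_j$ is positive. We need two facts.

1. *Every positive circulation $s$ of $G_j$ is the projection of a positive circulation of $B$.* For a small rational $\epsilon>0$, a multiple of $s-\epsilon\bar\theta$ is a cycle. Some power of this cycle lifts to a cycle of $B$. Rescale the lift and add $\epsilon\theta$. In particular, projection is onto the space of circulations of $G_j$.

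2. *Given a state $r$ of $B$ above $p_j$, every flow from $p_j$ to $p'_j$ is the projection of a flow of $B$ from $r$ to some state.* Add a multiple of $\bar\theta$ to make the flow a path, lift it, and subtract that multiple of $\theta$.

**Fixing the control of $\mathcal D$.** Let $d_1$ be the initial state of $\mathcal D$. Given $d_j$, choose a cycle $\gamma_j$ at $p_j$ such that $\mathsf{up}_j^N\gamma_j$ leads from $(d_j,p_j)$ to a state $r_j$ in a bottom component $B_j$ of $\mathcal D\times G_j$.

Let $f_j$ be the part of $f$ in $G_j$. Lift $f_j-\gamma_j$ to a flow $\tilde f_j$ of $B_j$ from $r_j$ to some $r'_j$. Let $d_{j+1}$ be the state of $\mathcal D$ reached from $r'_j$ by reading $\mathsf{dn}_j^N$ and the next bridge.

**Realizing flows.** Let $(s,Y_0)$ be safe up to $j$. Choose a positive circulation $\tilde s$ on $B_1,\dots,B_j$ that projects to $s-\mathsf{up}_l-\mathsf{dn}_l$ on each $G_l$. Let $\tilde v$ be an integer circulation on $B_1,\dots,B_j$ whose projection $v$ satisfies $v[b](c)=0$ whenever $s[b](c)=0$.

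Let $K$ range over the large multiples of a fixed number $K_0$, where $N$ divides $K_0$ and $K_0\tilde s$ is integral. Define the prefix $\pi(s,\tilde v,K)$, ending at $p'_j$, by taking in each block $G_l$ the path

$$\mathsf{up}_l^K\ \gamma_l\ \mu_l\ \mathsf{dn}_l^K .$$

Here $\mu_l$ is the projection of a path of $B_l$ from $r_l$ to $r'_l$ with multiplicities $\tilde f_l+\tilde v_l+K\tilde s_l$. We choose it as a fixed path followed by repetitions of a fixed cycle with multiplicities $K_0\tilde s_l$.

On the first $j$ blocks, this prefix has multiplicities $f+v+Ks$. As $N$ is an exponent, $\mathcal D$ enters block $l$ in state $d_l$, and reads $\mu_l$ along the chosen path of $B_l$.

*For large $K$, the prefix is nonnegative on $Y_0$.* Consider a counter $c\in Y_0$ and a block $G_l$.

- Suppose $c$ is rigid in $G_l$. If $s[p_l](c)>0$, its value is at least $K-O(1)$ throughout the block. Otherwise $\mathsf{up}_l$ protects $c$ and visits all states, so every path in the block is nonnegative on $c$.
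- Suppose $c$ is not rigid. Safety at the entry makes $c$ nonnegative during $\mathsf{up}_l^K$, and at least $K-O(1)$ after it. Safety at the exit makes $c$ nonnegative during $\mathsf{dn}_l^K$, and at least $K-O(1)$ before it. In between, $c$ stays within $O(1)$ of the linear interpolation of these two values.

**A responsible counter.** Let $x_K$ and $x'_K$ be the labels of $\pi(h,0,K)$ and $\pi(h',0,K)$, using a common $K_0$. For large $K$, conditions (C1)–(C3) and unambiguity give

$$x_K\in P,\qquad x'_Kz\in L,\qquad x_Kz\notin L.$$

Both words lead $\mathcal D$ to the same state, and its path on $x_K$ is a run. So some counter must become negative while $z$ is read after $x_K$, but not after $x'_K$. In particular $z\ne\varepsilon$. One counter $g$ of $\mathcal D$ is responsible for infinitely many $K$. Writing $g(\cdot)$ for the effect on this counter, these $K$ satisfy

$$g(x_K)<|z|\,\|\mathcal D\|\qquad\text{and}\qquad g(x_K)<g(x'_K).\tag{1}$$

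Let $\tilde v$ be an integer circulation on $B_1,\dots,B_m$ whose projection satisfies the premise of (Λ1). By (C1), the label of $\pi(h,\tilde v,K)$ is in $P$ for large $K$. Its effect on $g$ is $g(x_K)+g(\tilde v)$, so (1) gives $g(\tilde v)\ge-|z|\,\|\mathcal D\|$. The same holds for all integer multiples of $\tilde v$, and therefore $g(\tilde v)=0$.

In particular, $g$ vanishes on circulations that project to $0$. So there is a weighting $\omega$ of the block edges with

$$g(\tilde v)=\omega(v)\quad\text{for every circulation $\tilde v$ on the $B_j$, with projection }v.\tag{2}$$

Since projection is onto, $\omega$ satisfies (Λ1). We show that it lies in $\Lambda$.

**Condition (Λ2).** By (2), the effect on $g$ of a path in $B_j$ is within a constant of the weight of its projection. Two paths of a host $G_j$ from $p_j$ with equal labels lift to $B_j$ from $r_j$. The lifts have the same effect on $g$, because $\mathcal D$ is deterministic. This proves the first part.

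Let $G_l$ be a later block of the same segment. Consider the part of $\pi(h,0,K)$ from the end of $\gamma_j$ to the end of $\gamma_l$. Its image under $\eta$ is a path of $G_j$ with the same label, which lifts to $B_j$ from $r_j$.

Hence the map $(d,q)\mapsto(d,\eta(q))$ sends $r_l$ into $B_j$. As $B_j$ is a bottom component, it sends all of $B_l$ into $B_j$, and it preserves effects on $g$. By (2), $\omega(\alpha)=\omega(\eta(\alpha))$ for projections $\alpha$ of cycles of $B_l$. These span all circulations of $G_l$.

**Condition (Λ3).** Let a prefix $\rho$ show that $(i,j)\in J$, and let $v$ be an integer circulation as in (Λ3).

Suppose $l\le j$ and the left counter $c\in X_i$ is rigid in $G_1,\dots,G_{l-1}$. Its boundary values under $f$ up to $p_l$ equal those on $\rho$, so they are nonnegative. By (C4), $\mathsf{up}_l$ protects $c$. If $c$ is also rigid in $G_l$, it is then nonnegative at all states of $G_l$, so $\mathsf{dn}_l$ protects it too.

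Let $\theta_l$ be a positive integer circulation of $G_l$. Choose $k_1\gg\dots\gg k_j\gg1$, and let $u$ be a large multiple of $\sum_{l\le j}(k_l\,\mathsf{up}_l+\theta_l)$. For $c\in X_i$, the value $u[b](c)$ is zero up to the entry of the first block where $c$ is not rigid, and is large and positive afterwards. Thus $(tv+u,X_i)$ is safe up to $j$ for every $t\in\mathbb N$.

Extend $\pi(tv+u,0,K)$ by a fixed path in $G_j$ to the last state of $\rho$. For large $K$, the result is nonnegative on $X_i$ and ends with values on $X_i$ at least those of $\rho$. Its label is therefore in $P$, so its effect on $g$ is nonnegative.

By (2), this effect is at most $K\bigl(\omega(tv+u)+C_0\bigr)+O(1)$. Here $C_0$ accounts for the cycles $\mathsf{up}_l,\mathsf{dn}_l$ and does not depend on $t$. Letting $K\to\infty$ gives $t\,\omega(v)+\omega(u)\ge-C_0$ for all $t$. Hence $\omega(v)\ge0$.

**The contradiction.** We have shown that $\omega\in\Lambda$. Then $\omega(h)=0$ by (Λ1), and $\omega(h')=0$ by (C5). The paths of $\mathcal D$ on $x_K$ and $x'_K$ differ only in the parts $\mu_l$, so (2) gives

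$$g(x'_K)-g(x_K)=K\bigl(\omega(h')-\omega(h)\bigr)=0.$$

This contradicts (1). ∎

Lemmas 5, 10 and 11 prove Theorem 8.

**Corollary 12.** *For a tame system, one can decide whether its language is deterministic, and compute an equivalent deterministic net if it is.*

*Proof.* Enumerate candidate certificates and deterministic nets in parallel. Check the former against (C1)–(C5), and the latter for equivalence using (F2). By Theorem 8, exactly one search succeeds. ∎

### 5.4 Decidability of Determinization

Two reductions remain. We assume that the language is nonempty, since emptiness is decidable and the empty language is deterministic. The first reduction follows the idea in [5] of passing to boundedly-ambiguous control.

**Lemma 13.** *Given a boundedly-ambiguous net $\mathcal A$, one can compute an equivalent system.*

*Proof.* Find $k$ such that $\mathcal A$ is $k$-ambiguous, using (F2). Let $\mathcal K$ be the automaton of Lemma 1 for $\mathcal A^{k+1}$. Call an accepting path *refuted* if it is a component of a tuple of accepting paths with equal labels on which $\mathcal K$ fails, at a counter of that component. Refuted paths form an effectively regular set that contains no run.

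No word has $k+1$ distinct unrefuted accepting paths. Otherwise $\mathcal K$ would read their tuple, and pumping would produce $k+1$ distinct accepting runs with equal labels.

For each word that has unrefuted accepting paths, list them lexicographically, repeating the last one to obtain a list of length $k$. These lists, read as words over $k$-tuples of edges, form an effectively regular language, by closure under Boolean operations and projection. Take a trimmed deterministic automaton for it. Give each edge the common letter of its tuple and the $k$ effects, one per thread. This is the required system. ∎

**Lemma 14.** *Given a net $\mathcal U$ with unambiguous control, one can either conclude that its language $L$ is not deterministic, or compute an equivalent tame system.*

*Proof.* Let $\mathcal K$ be the automaton of Lemma 1 for $\mathcal U\times\mathcal U$. A node is *viable* if some path from its left state to a final state is nonnegative from its left vector. Viability is decidable by (F1). Fix one such path for each viable node.

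A path $\rho$ from the initial state is *blocked* if some prefix of $\rho$, paired with some equally labelled path, makes $\mathcal K$ fail on a left counter or end in a non-viable node. Blocked paths form an effectively regular set that contains no accepting run. Restricting $\mathcal U$ to unblocked paths, and trimming, gives an equivalent system $\mathcal U'$ with one thread.

Consider the pairs $(\rho,\sigma)$ with equal labels in which $\rho$ is unblocked and $\sigma$ is a prefix of an accepting run. We decide whether the final counter values of $\rho$ are bounded below over all these pairs.

To do so, a net with silent edges simulates such a pair and completes $\sigma$ to an accepting run. It stores the increments and decrements of a chosen counter of $\rho$ separately, cancels them at the end, and reads one letter for each remaining decrement. It may empty all its other counters at the end. Now apply (F3). If the values are bounded below, then $\mathcal U'$ satisfies (T2).

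Suppose they are unbounded, and that a deterministic net $\mathcal D$ with exponent $N$ accepts $L$. Take a pair in which $\rho$ ends with a value at most $-n$. Since $\sigma$ is a run and $\rho$ is unblocked, $\mathcal K$ reads the pair and ends in a viable node. Let $\zeta$ be the path fixed for that node.

Pump the pair by Lemma 1, obtaining $(\rho[s],\sigma[s])$ with label $y_s$. Because of $\sigma[s]$, we have $y_s\in P$ for all $s\ge1$. For large $s$, the path $\rho[s]\zeta$ is an accepting run, so $y_sz\in L$, where $z$ is the label of $\zeta$.

The state of $\mathcal D$ after $y_s$ does not depend on $s$. Each of its counters is an affine function of $s$ with integer slope, and is nonnegative for all $s\ge1$. At $s_0=1+|z|\,\|\mathcal D\|$, each counter is therefore either independent of $s$ or at least $|z|\,\|\mathcal D\|$. It follows that $\mathcal D$ accepts $y_{s_0}z$.

However, the total length inserted into $\rho$ to form $\rho[s_0]$ is bounded independently of $n$. For large $n$, the unique accepting path $\rho[s_0]\zeta$ on $y_{s_0}z$ thus has a negative counter. So $y_{s_0}z\notin L$, a contradiction. ∎

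We can now prove the Main Theorem. We apply Corollary 12 twice: first to merge the threads, and then to remove the guesses about the future.

**Theorem 15.** *It is decidable whether the language $L$ of a boundedly-ambiguous net is deterministic. If it is, an equivalent deterministic net can be computed.*

*Proof.* Compute a system $\mathcal S$ for $L$ by Lemma 13. Replace the letter of each edge by the name of that edge. The resulting system $\mathcal S_E$ satisfies (T1). Its language $L_E$ consists of the accepting paths of $\mathcal S$ whose labels lie in $L$.

If $L$ is deterministic, then so is $L_E$: run a deterministic net for $L$ on the original letters, alongside the control of $\mathcal S_E$. Apply Corollary 12 to $\mathcal S_E$, and answer negatively if $L_E$ is not deterministic.

Otherwise we obtain a deterministic net for $L_E$. Take its product with the control of $\mathcal S_E$ and restore the original letters. The resulting net accepts $L$. Its accepting paths project injectively to those of $\mathcal S$, so its control is unambiguous.

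Apply Lemma 14 to this net. Either we conclude that $L$ is not deterministic, or we obtain a tame system for $L$, to which we apply Corollary 12. ∎

## 6 Discussion and Future Work

Determinization of counter nets is decidable under bounded ambiguity in every dimension, and undecidable under linear ambiguity in dimension one. In the decidable case, a positive answer comes with a deterministic net. A negative answer comes from a finite certificate or from the unboundedness test of Lemma 14.

The algorithm combines two semi-decision procedures, and we prove no complexity upper bound. An effective bound on the size of certificates is the natural route to matching Theorem 7.

We have also left the number of counters of the deterministic net unrestricted, as in [7]. Theorem 15 does not by itself decide whether one counter suffices, nor does it address the notions of [2] that quantify over the initial counter value.

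Finally, the proof uses two properties of coverability acceptance: an accepting continuation survives an increase of the counters, and rejection can be recorded by finitely many negative values. It would be interesting to know whether determinization remains decidable for unambiguous nets that accept by reaching an exact configuration.
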